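# Dyck paths with individual bounds, alternating tableaux, and reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Krattenthaler proved a reciprocity law for non-intersecting Dyck paths lying below one *common* bound of *odd* height. We remove both restrictions. For arbitrary $h_1\ge\dots\ge h_k$, consider $k$ nested Dyck paths of which the $i$-th has height at most $h_i$. We show that the continuation of their number to negative lengths is a sum of explicit positive weights over alternating tableaux. If all bounds are odd, say $h_i=2\lambda_i+1$, then all weights equal $1$ and reciprocity amounts to conjugation of the partition $\lambda$. The known theorem is the case of a rectangle. We prove that for no other bounds is the continuation integral. The law extends to arbitrary end points and to weights that differ from path to path. Its proof rests on an explicit triangular factorisation of a transfer matrix on an interval of Young's lattice. Finally, we extend the network theorem of Hopkins and Zaimi to individually confined paths.

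## 1. Introduction

A counting sequence which satisfies a linear recurrence with constant coefficients can be continued to negative indices. Sometimes the new terms, up to sign, enumerate a second family of objects. Following Stanley [12], one then speaks of *combinatorial reciprocity*. Classical examples come from chromatic polynomials and from lattice points in polytopes, and many more can be found in [1].

This article concerns a reciprocity discovered by Cigler and Krattenthaler [2]. Let $C_{2n}^{(h)}$ be the number of Dyck paths of length $2n$ and height at most $h$. For odd $h$, the numbers $C^{(h)}_{-2n}$ count bounded alternating sequences, and the main theorem [2, Theorem 15] states that
$$
\det\Big(C^{(2k+2m-1)}_{2n+2i+2j+4m-2}\Big)_{0\le i,j\le k-1}
=\det\Big(C^{(2k+2m-1)}_{-2n-2i-2j}\Big)_{0\le i,j\le m-1}. \tag{1.1}
$$
It is convenient to express this in terms of *fans*, that is, tuples $(D_1,\dots,D_k)$ of paths in which each $D_i$ stays weakly above $D_{i+1}$. Let $\mathbf h=(h_1,\dots,h_k)$ be a weakly decreasing sequence of positive integers. For $n\ge1$, let $F_{\mathbf h}(n)$ be the number of fans of Dyck paths of length $2n$ in which $D_i$ has height at most $h_i$. With exponents denoting repetition, (1.1) becomes (cf. [6, Theorem 3.2])
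$$
F_{((2m+1)^k)}(1-n)=F_{((2k+1)^m)}(n). \tag{1.2}
$$

Two generalisations have been found since. Hopkins and Zaimi [6] derived (1.2) from a reciprocity theorem for non-intersecting paths in a periodic planar network. Jang, Kim, Kim, Song and Song [8] proved a reciprocity theorem for determinants of bounded moments of orthogonal polynomials, treated Motzkin paths, and settled two conjectures from [2].

All these results concern determinants, and in all of them the paths share the same region and the same weights. The method requires this, since the Lindström–Gessel–Viennot involution [5, 11] exchanges tails of paths and so does not respect conditions on individual paths. The same limitation appears in the study of heights of non-colliding paths: the outermost path is accessible to determinants [3], whereas the inner ones were treated numerically in [9]. Moreover, (1.1) needs an odd bound. For even bounds the continuation is not integral, and it was concluded in [2, Section 12.(1)] that no reciprocity law is to be expected.

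Our main result, Theorem 2 in Section 3, is a reciprocity law for *every* $\mathbf h$. It has the form
$$
F_{\mathbf h}(1-n)=\sum_T\omega(T), \tag{1.3}
$$
where $T$ runs over alternating tableaux with a separate bound on each row, and $\omega(T)$ is an explicit product of positive rational numbers. Up to a global sign, the same holds for arbitrary end points. The underlying transfer matrix is introduced in Section 2. In Section 4 we invert it, allowing each path its own weights and its own even lower bound (Theorem 3).

Section 5 is devoted to odd bounds. There (1.3) turns into
$$
F_{2\lambda+1}(1-n)=F_{2\lambda'+1}(n) \tag{1.4}
$$
for an arbitrary partition $\lambda$ with conjugate $\lambda'$ (Theorem 7). Thus the exchange of $k$ and $m$ in (1.2) is the transposition of a rectangle. We also show that $F_{\mathbf h}$ takes a non-integral value as soon as one $h_i$ is even (Theorem 8), so the weights in (1.3) cannot be avoided.

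In Section 6 we return to a common bound, recover (1.1), and record its even companion. Section 7 extends the network theorem of [6] to confined paths (Theorem 12). Some comments and open questions are collected in Section 8.

## 2. Enumeration of fans with individual bounds

In this section we encode fans by sequences of partitions and explain what negative lengths mean. The encoding is a standard one; compare the up-down tableaux in [7, Section 7].

A *partition* is a sequence $a=(a_1,\dots,a_k)$ of integers with $a_1\ge\dots\ge a_k\ge0$. We identify it with its set of cells $(i,j)$, $1\le j\le a_i$, and write $|a|$ for their number. The length of column $j$ is $a'_j$, and we put $a'_0=k$.

We write $c\prec a$ if $a/c$ is a horizontal strip, that is, if $a_1\ge c_1\ge a_2\ge\dots\ge a_k\ge c_k$. We write $a\lhd d$ if $d/a$ is a vertical strip, that is, if $d_i-a_i\in\{0,1\}$ for all $i$. In terms of columns,
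$$
\begin{aligned}
c\prec a&\iff a'_j-c'_j\in\{0,1\}\quad\text{for all }j\ge1,\\
a\lhd d&\iff a'_j\le d'_j\le a'_{j-1}\quad\text{for all }j\ge1.
\end{aligned}\tag{2.1}
$$

To the bounds $h_1\ge\dots\ge h_k\ge1$ we attach the partitions $\lambda$ and $\nu$ given by
$$
\lambda_i=\lfloor (h_i-1)/2\rfloor,\qquad \nu_i=\lfloor h_i/2\rfloor .
$$
So $\nu_i=\lambda_i$ if $h_i$ is odd, and $\nu_i=\lambda_i+1$ if $h_i$ is even.

For $a,b\subseteq\lambda$ and $n\ge0$, let $Z_n(a\to b)$ be the number of fans of paths with steps $(1,\pm1)$ in which $D_i$ runs from $(1,2a_i+1)$ to $(2n+1,2b_i+1)$ and stays between the heights $0$ and $h_i$. Since the first and last step of a Dyck path are forced, we have $F_{\mathbf h}(n)=Z_{n-1}(\emptyset\to\emptyset)$.

Let $2a^t_i+1$ be the height of $D_i$ at abscissa $2t+1$, and let $2d^t_i$ be its height at abscissa $2t$. This identifies our fans with the sequences of partitions
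$$
a=a^0\lhd d^1\rhd a^1\lhd d^2\rhd\cdots\lhd d^n\rhd a^n=b \tag{2.2}
$$
in which $a^t\subseteq\lambda$ and $d^t\subseteq\nu$ for all $t$. Accordingly, we define the matrix $A$ by
$$
A(a,b)=\#\{d\subseteq\nu: a\lhd d\rhd b\},\qquad a,b\subseteq\lambda .
$$

**Lemma 1.** *The matrix $A$ is positive definite. The sequence $(Z_n(a\to b))_{n\ge0}$ satisfies a linear recurrence which can be run backwards, and $Z_n(a\to b)=A^n(a,b)$ for all integers $n$.*

*Proof.* We have $A=EE^{T}$, where $E$ is the $0$-$1$ matrix of the relation $a\lhd d$ for $a\subseteq\lambda$, $d\subseteq\nu$. The columns with $d\subseteq\lambda$ form a unitriangular submatrix, so $A$ is positive definite. For $n\ge0$ the formula follows from (2.2). By the Cayley–Hamilton theorem, the two-sided sequence $(A^n(a,b))_{n\in\mathbb Z}$ satisfies a recurrence whose last coefficient is $\pm\det A\neq0$. It is therefore the continuation, which does not depend on the recurrence chosen [13, Prop. 4.2.3]. $\square$

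The value $F_{\mathbf h}(0)$, and in particular $C_0^{(h)}=F_{(h)}(0)$, is always understood as defined by this continuation. It need not equal $1$.

## 3. A reciprocity theorem for arbitrary bounds

We now describe the objects that belong to negative lengths, and state the main theorem.

For $a,b\subseteq\lambda$, let $\mathcal T_n(a\to b)$ be the set of sequences
$$
T=\big(a=a^0\succ c^1\prec a^1\succ c^2\prec\cdots\succ c^n\prec a^n=b\big) \tag{3.1}
$$
of partitions contained in $\lambda$. If these partitions are written side by side as columns, then row $i$ is an alternating sequence with entries between $0$ and $\lambda_i$. After adding $k+1-i$ to row $i$, one obtains an *alternating tableau* as in [2, Section 11], except that each row now has its own upper bound. We use the same name for $T$.

Let $c\subseteq\lambda$. An index $j\in\{1,\dots,k\}$ is a *leader* of $c$ if $j=1$ or $c_{j-1}\ge\nu_j$. Given a row $i$, let $j$ be the largest leader with $j\le i$. We call row $i$ *active for $c$* if $h_j$ is even, and in this case we put
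$$
\theta_i=\theta_i(c)=\frac{h_j}2+i-j .
$$
For $a\succ c\prec b$ with $a,b\subseteq\lambda$, and for $T$ as in (3.1), define
$$
\omega(a,c,b)=\prod_{i\text{ active for }c}\frac{(\theta_i-a_i)(\theta_i-b_i)}{(\theta_i-c_i)(\theta_i-c_i+1)},
\qquad
\omega(T)=\prod_{t=1}^n\omega(a^{t-1},c^t,a^t). \tag{3.2}
$$
Since $\theta_i>\lambda_j\ge\lambda_i$, we have $0<\omega(T)\le1$.

**Theorem 2.** *For all integers $h_1\ge\dots\ge h_k\ge1$, all $a,b\subseteq\lambda$, and all $n\ge0$, we have*
$$
Z_{-n}(a\to b)=(-1)^{|a|+|b|}\sum_{T\in\mathcal T_n(a\to b)}\omega(T). \tag{3.3}
$$
*In particular, $F_{\mathbf h}(1-n)=\sum_{T\in\mathcal T_n(\emptyset\to\emptyset)}\omega(T)$.*

*Remarks.* (1) For $k=1$ and an odd bound, this is the reciprocity between Dyck paths and alternating sequences in [2, Corollary 13]. For the even bound $2K$ it reads
$$
C^{(2K)}_{2-2n}=\sum\prod_{t=1}^n\frac{(K-a^{t-1})(K-a^t)}{(K-c^t)(K-c^t+1)},
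$$
where the sum is over all sequences $0=a^0\ge c^1\le a^1\ge\dots\le a^n=0$ with entries in $\{0,\dots,K-1\}$. For $n=1$ we get $C_0^{(2K)}=K/(K+1)$, the corrected initial value of [2, Section 12.(1)].

(2) For an example with mixed parities, take $\mathbf h=(3,2)$. Then $A=\left(\begin{smallmatrix}3&2\\2&2\end{smallmatrix}\right)$, and the values $F_{\mathbf h}(n)$ for $n=-2,\dots,4$ are $\frac92,2,1,1,3,13,59$. The set $\mathcal T_3(\emptyset\to\emptyset)$ has five elements. The four with $c^2=\emptyset$ have weight $1$, and the one with $c^2=(1,0)$ has weight $\frac12$. This accounts for $F_{\mathbf h}(-2)=\frac92$.

Theorem 2 is a special case of the weighted theorem of the next section, and is deduced at the end of that section.

## 4. A weighted reciprocity theorem

In this section every path receives its own weights and its own lower bound.

Fix partitions $\mu\subseteq\lambda$, and put $\hat\lambda=(\lambda_1+1,\dots,\lambda_k+1)$. Choose real numbers $x_p>0$ and $y_p>0$ for the cells $p\in\lambda$, and $x_p\ge0$ for $p\in\hat\lambda/\lambda$. We write $x^d=\prod_{p\in d}x_p$, and similarly $y^a$. For $\mu\subseteq a,b\subseteq\lambda$, let
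$$
Z_n(a\to b;x,y)=\sum\prod_{t=1}^n x^{d^t}y^{a^t},
$$
where the sum is over all sequences (2.2) with $\mu\subseteq a^t\subseteq\lambda$ for all $t$. Automatically $d^t\subseteq\hat\lambda$. In terms of paths, $D_i$ stays between the heights $2\mu_i$ and $2\lambda_i+2$, and the weight of a visit to a given height depends on $i$. The odd upper bound $2\lambda_i+1$ is obtained by setting $x_{i,\lambda_i+1}=0$.

On the side of the tableaux, the weights are read off along the boundary of $c$. For $c\subseteq\lambda$, and with $c_0=\infty$, the *rim* of $c$ is the set of cells
$$
\{(i,j):1\le i\le k,\ c_i<j\le\min(c_{i-1},\lambda_i)+1\}\subseteq\hat\lambda .
$$
Let $p=(i,j)$ be a rim cell. The cell $(i,j+1)$ can lie in the rim only if $j\le c_{i-1}$, while $(i-1,j)$ lies in the rim exactly if $j=c_{i-1}+1$. If one of the two does, we call it the *successor* $p^+$ of $p$. Define $\pi_c(p)$ recursively by
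$$
\frac1{\pi_c(p)}=1+x_p\big(1-\pi_c(p^+)\big), \tag{4.1}
$$
where $\pi_c(p^+)$ means $0$ if $p$ has no successor. If $p=p_1,p_2,\dots,p_r$ is the complete chain of successors, induction on $r$ gives
$$
\pi_c(p)=\frac{1+x_{p_r}+x_{p_r}x_{p_{r-1}}+\dots+x_{p_r}\cdots x_{p_2}}{1+x_{p_r}+x_{p_r}x_{p_{r-1}}+\dots+x_{p_r}\cdots x_{p_1}}, \tag{4.2}
$$
with $r$ terms in the numerator and $r+1$ in the denominator. For $a\succ c\prec b$ with $a,b\subseteq\lambda$, put
$$
\omega_x(a,c,b)=\frac1{x^c}\prod_{i=1}^k\pi_c(i,c_i+1)\prod_{(i,j)\in a/c}\pi_c(i,j+1)\prod_{(i,j)\in b/c}\pi_c(i,j+1). \tag{4.3}
$$
All arguments of $\pi_c$ are rim cells, because $c_i\le a_i,b_i\le\min(c_{i-1},\lambda_i)$.

**Theorem 3.** *The sequence $(Z_n(a\to b;x,y))_{n\ge0}$ satisfies a linear recurrence which can be run backwards. For $n\ge0$ we have*
$$
Z_{-n}(a\to b;x,y)=(-1)^{|a|+|b|}\sum_T\prod_{t=1}^n\frac{\omega_x(a^{t-1},c^t,a^t)}{y^{a^{t-1}}}, \tag{4.4}
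$$
*where the sum is over those $T\in\mathcal T_n(a\to b)$ all of whose partitions contain $\mu$.*

To prove the theorem we must invert the matrix
$$
A_x(a,b)=\sum_{d:\ a\lhd d\rhd b}x^d,\qquad \mu\subseteq a,b\subseteq\lambda .
$$
In Proposition 4 we factor it as $L\Delta L^T$, with $L$ triangular and $\Delta$ diagonal. In Proposition 5 we invert $L$, and Lemma 6 translates the result into the rim weights.

The basic step is the classical telescoping factorisation of a matrix of the form $(u_{\min(i,j)}v_{\max(i,j)})$; see the single-pair matrices in [4], and also [10]. We apply it to one column of the diagram after the other. Each step alters the function to be used in the next column, in a way that depends on the summation indices chosen so far. The following definition keeps track of this dependence.

Let $m=\lambda_1$. For $1\le j\le m+1$, $s\ge0$, and $0\le u,t\le\lambda'_{j-1}$, put
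$$
w_j(u)=x_{1,j}x_{2,j}\cdots x_{u,j},\qquad W_j(s,t)=\sum_{u=s}^t w_j(u),
$$
so that $W_j(s,t)=0$ if $s>t$. Given $c\subseteq\lambda$, we define numbers $\eta_j^c$ and functions $f^c_{j-1}$ for $j=m+1,m,\dots,1$, in this order, by
$$
\eta^c_j=\begin{cases}1,&\text{if }c'_j=\lambda'_j,\\[2pt] 1-\dfrac{f^c_j(c'_j)}{f^c_j(c'_j+1)},&\text{if }c'_j<\lambda'_j,\end{cases} \tag{4.5}
$$
$$
f^c_{j-1}(t)=\begin{cases}0,&\text{if }0\le t<c'_j,\\[2pt] 1+\eta^c_j\,\dfrac{W_j(c'_j+1,t)}{w_j(c'_j)},&\text{if }c'_j\le t\le\lambda'_{j-1}.\end{cases} \tag{4.6}
$$
As $c'_{m+1}=\lambda'_{m+1}=0$, the recursion starts with $f^c_m(t)=W_{m+1}(0,t)$. Inductively, $0\le\eta^c_j\le1$, and $f^c_{j-1}$ is non-decreasing with $f^c_{j-1}(c'_j)=1$. Hence no denominator vanishes. We shall use repeatedly that *the function $f^c_j$ depends only on $c'_{j+1},\dots,c'_m$*.

**Proposition 4.** *We have $A_x=L\Delta L^T$, where, for $\mu\subseteq a,c\subseteq\lambda$,*
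$$
L(a,c)=\begin{cases}\prod_{j=1}^m f^c_j(a'_j),&\text{if }a\subseteq c,\\ 0,&\text{otherwise,}\end{cases}
$$
*and $\Delta$ is the diagonal matrix with entries*
$$
\Delta(c)=\frac{x^c\,f^c_0(k)}{\prod_{j=1}^m f^c_j(c'_j)}>0 .
$$

*Proof.* Fix $a$ and $b$. Put $s_j=\max(a'_j,b'_j)$ and $t_j=\min(a'_j,b'_j)$, so that $t_0=k$ and $s_{m+1}=0$. By (2.1), the condition $a\lhd d\rhd b$ says that $s_j\le d'_j\le t_{j-1}$ for all $j\ge1$. These inequalities already imply $d'_j\ge d'_{j+1}$. The columns of $d$ can thus be chosen independently, and
$$
A_x(a,b)=\prod_{j=1}^{m+1}W_j(s_j,t_{j-1}). \tag{4.7}
$$

Next, for $1\le j\le m$, $u=c'_j$, and $0\le t\le\lambda'_{j-1}$, we claim that
$$
\frac{w_j(u)\,f^c_{j-1}(t)}{f^c_j(u)}=\frac{W_j(u,t)}{f^c_j(u)}-\frac{W_j(u+1,t)}{f^c_j(u+1)}, \tag{4.8}
$$
where the last term is omitted if $u=\lambda'_j$. For $t<u$ both sides vanish. For $t\ge u$, (4.6) gives
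$$
w_j(u)f^c_{j-1}(t)=W_j(u,t)-(1-\eta^c_j)\,W_j(u+1,t),
$$
and (4.8) follows from (4.5).

We now compute $\sum_cL(a,c)\Delta(c)L(b,c)$. Only partitions $c\supseteq a$ contribute, so we may ignore $\mu$ and sum over all $c\subseteq\lambda$. Since $x^c=\prod_{j=1}^m w_j(c'_j)$ and $f_j^c(a'_j)f_j^c(b'_j)=f_j^c(s_j)f_j^c(t_j)$, the summand equals
$$
W_{m+1}(0,t_m)\prod_{j=1}^m\Phi_j,\qquad
\Phi_j=\chi(c'_j\ge s_j)\,f^c_j(s_j)\,\frac{w_j(c'_j)\,f^c_{j-1}(t_{j-1})}{f^c_j(c'_j)},
$$
where $\chi$ denotes the truth value. The factor $\Phi_j$ depends only on $c'_j,\dots,c'_m$.

We sum over $c'_1,c'_2,\dots,c'_m$, in this order, and show that the $j$-th summation replaces $\Phi_j$ by $W_j(s_j,t_{j-1})$. Suppose that the first $j-1$ summations have been done, and fix $c'_{j+1},\dots,c'_m$. The variable $c'_j$ runs from $c'_{j+1}$ to $\lambda'_j$, and it now occurs only in $\Phi_j$. There are two cases.

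- If $t_j<c'_{j+1}$, then $j<m$, and $\Phi_{j+1}$ contains the factor $f^c_j(t_j)=0$. The expression is zero both before and after the replacement.
- If $t_j\ge c'_{j+1}$, then also $s_j\ge c'_{j+1}$, so the effective range is $s_j\le c'_j\le\lambda'_j$. The function $f^c_j$ is the same throughout this range. By (4.8), the sum of the $\Phi_j$ telescopes to $W_j(s_j,t_{j-1})$.

After the last summation we are left with (4.7). $\square$

**Proposition 5.** *For $\mu\subseteq a,c\subseteq\lambda$, we have*
$$
L^{-1}(c,a)=\begin{cases}(-1)^{|a|-|c|}\Big/\prod_{j=1}^m f^c_j(a'_j),&\text{if }c\prec a,\\ 0,&\text{otherwise.}\end{cases}
$$

*Proof.* Denote the right-hand side by $R(c,a)$, and let $\mu\subseteq c,e\subseteq\lambda$. The product $R(c,a)L(a,e)$ is non-zero exactly if
$$
a'_j\in\{c'_j,c'_j+1\}\quad\text{and}\quad e'_{j+1}\le a'_j\le e'_j\qquad(1\le j\le m).
$$
Any integers $a'_1,\dots,a'_m$ with these properties are the column lengths of a partition between $c$ and $e$. Therefore
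$$
(RL)(c,e)=\prod_{j=1}^m\ \sum_{\substack{u\in\{c'_j,\,c'_j+1\}\\ e'_{j+1}\le u\le e'_j}}(-1)^{u-c'_j}\,\frac{f^e_j(u)}{f^c_j(u)} .
$$
If $c=e$, every factor equals $1$. If $c\ne e$, let $j$ be the largest index with $c'_j\ne e'_j$. Then $f^e_j=f^c_j$ and $e'_{j+1}=c'_{j+1}\le c'_j$. The $j$-th sum is empty if $e'_j<c'_j$, and it equals $1-1$ if $e'_j>c'_j$. Hence $RL$ is the identity matrix. $\square$

**Lemma 6.** *If $(i,j+1)$ lies in the rim of $c$, then $\pi_c(i,j+1)=f^c_j(i-1)/f^c_j(i)$.*

*Proof.* The rim cells in column $j+1$ are those with $c'_{j+1}<i\le\min(c'_j+1,\lambda'_j)$. For these, put $\sigma(i,j+1)=f^c_j(i-1)/f^c_j(i)$. We check that $\sigma$ obeys the recursion (4.1).

Let first $i>c'_{j+1}+1$. Then $c_{i-1}=j$, and the successor is $(i-1,j+1)$. By (4.6),
$$
f^c_j(i)-f^c_j(i-1)=x_{i,j+1}\big(f^c_j(i-1)-f^c_j(i-2)\big).
$$
Division by $f^c_j(i-1)$ gives (4.1).

Now let $i=c'_{j+1}+1$. Then $c_{i-1}\ge j+1$, and (4.6) gives $1/\sigma(i,j+1)=1+x_{i,j+1}\,\eta^c_{j+1}$. If $i\le\lambda'_{j+1}$, the successor is $(i,j+2)$, and $\eta^c_{j+1}=1-\sigma(i,j+2)$ by (4.5). Otherwise there is no successor, and $\eta^c_{j+1}=1$. In both cases (4.1) holds. $\square$

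*Proof of Theorem 3.* By Propositions 4 and 5, the entry $A_x^{-1}(a,b)$ is $(-1)^{|a|+|b|}$ times the sum, over all $c\supseteq\mu$ with $a\succ c\prec b$, of
$$
\frac1{x^c}\ \prod_{j=0}^m\frac1{f^c_j(c'_j)}\ \prod_{j=1}^m\frac{f^c_j(c'_j)}{f^c_j(a'_j)}\ \prod_{j=1}^m\frac{f^c_j(c'_j)}{f^c_j(b'_j)} .
$$
We evaluate the three products by Lemma 6. Since $f^c_j(c'_{j+1})=1$, the number $1/f^c_j(c'_j)$ is the product of $\pi_c(i,j+1)$ over $c'_{j+1}<i\le c'_j$, that is, over the rows with $c_i=j$. So the first product is $\prod_{i=1}^k\pi_c(i,c_i+1)$. The $j$-th factor of the second product is $\pi_c(i,j+1)$ if $a/c$ has a cell $(i,j)$ in column $j$, and it is $1$ otherwise. The third product is analogous. Thus
$$
A_x^{-1}(a,b)=(-1)^{|a|+|b|}\sum_{c\supseteq\mu:\ a\succ c\prec b}\omega_x(a,c,b). \tag{4.9}
$$

Let $Y$ be the diagonal matrix with entries $y^a$. Then $Z_n(a\to b;x,y)=(A_xY)^n(a,b)$ for $n\ge0$. As in Lemma 1, the continuation to $-n$ is $(Y^{-1}A_x^{-1})^n(a,b)$. On inserting (4.9), the signs of the intermediate partitions cancel in pairs, and we obtain (4.4). $\square$

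*Proof of Theorem 2.* In Theorem 3, take $\mu=\emptyset$ and all $y_p=1$. Let $x_p=1$ for $p\in\nu$, and $x_p=0$ otherwise. We have to show that $\omega_x(a,c,b)=\omega(a,c,b)$.

If $l$ is not a leader of $c$, then $c_{l-1}<\nu_l\le\lambda_l+1$. The rim cells in row $l$ therefore end with $(l,c_{l-1}+1)$. They all have weight $1$, and the last one has a successor in row $l-1$.

If $l$ is a leader, the rim cells in row $l$ end with $(l,\lambda_l+1)$. For odd $h_l$ this cell has weight $0$. For even $h_l$ all rim cells of the row have weight $1$, and the last one has no successor, because $c_{l-1}>\lambda_l$.

Now let $(i,u+1)$ be a rim cell, and let $j$ be the largest leader with $j\le i$. By the above, the chain of successors of $(i,u+1)$ contains $(j,\lambda_j+1)$. If $h_j$ is odd, then (4.2) gives $\pi_c(i,u+1)=1$, so row $i$ contributes $1$ to (4.3). If $h_j$ is even, the chain ends at that cell and consists of $\lambda_j+1-u+i-j=\theta_i-u$ cells of weight $1$. Hence
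$$
\pi_c(i,u+1)=\frac{\theta_i-u}{\theta_i-u+1},
$$
and the contribution of row $i$ to (4.3) telescopes to
$$
\frac{\theta_i-c_i}{\theta_i-c_i+1}\cdot\frac{\theta_i-a_i}{\theta_i-c_i}\cdot\frac{\theta_i-b_i}{\theta_i-c_i}.
$$
This is the factor in (3.2). $\square$

## 5. A reciprocity theorem for odd bounds, and its converse

If all bounds are odd, the reciprocal objects are again fans (Theorem 7). For all other bounds, no interpretation by plain counting exists (Theorem 8).

For a partition $\lambda$ with positive parts $\lambda_1,\dots,\lambda_k$, we write $2\lambda+1$ for $(2\lambda_1+1,\dots,2\lambda_k+1)$. Its conjugate is $\lambda'=(\lambda'_1,\dots,\lambda'_{\lambda_1})$.

**Theorem 7.** *For every non-empty partition $\lambda$ and every integer $n$, we have*
$$
F_{2\lambda+1}(1-n)=F_{2\lambda'+1}(n).
$$

*Proof.* By the symmetry between $\lambda$ and $\lambda'$, we may assume $n\ge1$. No row is ever active, so by Theorem 2 the left-hand side is the cardinality of $\mathcal T_n(\emptyset\to\emptyset)$. In such a tableau we have $c^1=c^n=\emptyset$. Delete $a^0$ and $a^n$, and conjugate all remaining partitions. This is a bijection onto the sequences
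$$
\emptyset=(c^1)'\lhd(a^1)'\rhd\cdots\lhd(a^{n-1})'\rhd(c^n)'=\emptyset
$$
of partitions contained in $\lambda'$. By (2.2), their number is $F_{2\lambda'+1}(n)$. $\square$

*Remarks.* (1) Conjugation plays the role of the passage from paths to unoccupied lattice points in [2, Proposition 16].

(2) Theorem 7 alone does not need Section 4. For odd bounds the matrix $E$ in the proof of Lemma 1 is square. Its inverse is then given by Pieri's rules and the relation between elementary and complete symmetric functions [14, Sections 7.6 and 7.15]. This argument fails as soon as one bound is even.

(3) Every self-conjugate partition gives a symmetric sequence. For $\lambda=(2,1)$, that is, $\mathbf h=(5,3)$, it is $\dots,567,83,14,3,1,1,3,14,83,567,\dots$

**Theorem 8.** *The numbers $F_{\mathbf h}(n)$, $n\in\mathbb Z$, are all integers if and only if all $h_i$ are odd.*

We first use Theorem 2 to find a non-integral value with a suitable end point, and then transfer the conclusion to Dyck paths.

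**Lemma 9.** *Suppose that $r$ is the smallest index for which $h_r$ is even. Then $A^{-r}(\emptyset,b)$ is not an integer for some $b\subseteq\lambda$.*

*Proof.* Put $\ell=h_r/2$, let $\kappa$ be the number of $i\ge r$ with $h_i\ge2$, and let $q=\ell+\kappa\ge2$. Note that $\lambda_i\ge\ell$ for $i<r$, and $\lambda_r=\ell-1$. For $0\le t<r$, let $\mathcal S_t$ be the set of partitions contained in $\lambda$ which have exactly $t$ non-zero parts, all of them at least $\ell$.

Consider initial segments of sequences (3.1) with $a^0=\emptyset$. In these, $c^t$ has at most $t-1$ non-zero parts, and $a^t$ has at most $t$. Let $N_t(c)$ be the number of segments ending with $c^t=c$, and $N_t^*(a)$ the number ending with $a^t=a$.

We claim that, for $1\le t\le r$, there is a $c\in\mathcal S_{t-1}$ with $q\nmid N_t(c)$. For $t=1$ we have $N_1(\emptyset)=1$. Assume the claim for some $t<r$, and choose such a $c$ minimal under inclusion. Let $a\in\mathcal S_t$ arise from $c$ by inserting $\ell$ in row $t$. Then $c\prec a$, and every $\tilde c\prec a$ with at most $t-1$ non-zero parts lies in $\mathcal S_{t-1}$ and is contained in $c$. By minimality,
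$$
N^*_t(a)\equiv N_t(c)\not\equiv0\pmod q.
$$
Now replace $a$ by a maximal element of $\mathcal S_t$ with $q\nmid N^*_t(a)$. Every $\tilde a\succ a$ in $\lambda$ with at most $t$ non-zero parts lies in $\mathcal S_t$. By maximality, $N_{t+1}(a)\equiv N^*_t(a)\pmod q$, and the claim follows.

Choose a minimal $c\in\mathcal S_{r-1}$ with $q\nmid N_r(c)$, and let $b$ arise from $c$ by inserting $\ell-1$ in row $r$. Let $T\in\mathcal T_r(\emptyset\to b)$. If some $c^t$ has a leader $j$ with even $h_j$, then $j\ge r$, and either $j=1$ or $c^t_{j-1}\ge\nu_j\ge1$. This forces $j=t=r$ and $c^r\in\mathcal S_{r-1}$. So $\omega(T)=1$ unless $c^r\in\mathcal S_{r-1}$.

If $c^r\in\mathcal S_{r-1}$, the active rows for $c^r$ are $r,\dots,r+\kappa-1$, with $\theta_i=\ell+i-r$. In these rows the entries of $a^{r-1}$, $c^r$ and $b$ vanish, except that $b_r=\ell-1$. Therefore
$$
\omega(T)=\frac1{\ell+1}\prod_{s=1}^{\kappa-1}\frac{\ell+s}{\ell+s+1}=\frac1q .
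$$
The number of these tableaux is the sum of $N_r(\tilde c)$ over all $\tilde c\in\mathcal S_{r-1}$ with $\tilde c\prec b$. Each such $\tilde c$ is contained in $c$, and $c$ is one of them. By minimality, the sum is not divisible by $q$. The lemma now follows from (3.3). $\square$

*Proof of Theorem 8.* If all $h_i$ are odd, then all weights in Theorem 2 equal $1$.

Conversely, assume that all $F_{\mathbf h}(n)$ are integers. Let $v$ be the unit vector indexed by $\emptyset$, and let $\varphi\in\mathbb Q[z]$ be the monic polynomial of least degree $s$ with $\varphi(A)v=0$. It divides the characteristic polynomial of $A$, so it has integer coefficients, and $\varphi(0)\ne0$. The determinants
$$
H_n=\det\big(v^TA^{n+i+j}v\big)_{0\le i,j\le s-1}=\det\big(F_{\mathbf h}(n+i+j+1)\big)_{0\le i,j\le s-1}
$$
are integers. Expressing the last column of $H_{n+1}$ by means of $\varphi(A)v=0$ gives $H_{n+1}=(-1)^s\varphi(0)H_n$ for all $n\in\mathbb Z$. Moreover $H_0\ne0$, since it is the Gram determinant of the independent vectors $v,Av,\dots,A^{s-1}v$.

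Letting $n\to-\infty$, we find $\varphi(0)=\pm1$. Hence $A^{-1}v=g(A)v$ for some $g\in\mathbb Z[z]$, and $A^{-r}v=g(A)^rv$ is an integer vector for every $r\ge1$. By Lemma 9, no $h_i$ is even. $\square$

## 6. A common bound, and Hankel determinants

For a common bound, determinants are available again. In this section we recover (1.1) from Theorem 7. We also answer the question, raised in [2, Section 12.(1)], of what its right-hand side should be for an even bound. Recall that $C_0^{(2K)}$ stands for $K/(K+1)$.

**Proposition 10.** *For all positive integers $k,m$ and all integers $n$, Equation (1.1) holds, and so does*
$$
\det\Big(C^{(2k+2m)}_{2n+2i+2j+4m}\Big)_{0\le i,j\le k-1}
=(k+m+1)^{n+2m-1}\det\Big(C^{(2k+2m)}_{-2n-2i-2j}\Big)_{0\le i,j\le m-1}. \tag{6.1}
$$

Let $J_H$ be the matrix $A$ for a single path with bound $H$. It is tridiagonal of size $\lceil H/2\rceil$, with $1$'s next to the diagonal and $2$'s on it, except that the last diagonal entry is $1$ if $H$ is odd. We need the following standard translation.

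**Lemma 11.** *Let $h,k\ge1$ and $H=h+2k-2$. For all integers $n$, both $F_{(h^k)}(n)$ and $\det\big(C^{(H)}_{2n+2i+2j}\big)_{0\le i,j\le k-1}$ equal the leading principal $k\times k$ minor of $J_H^{\,n-1}$.*

*Proof.* Lifting $D_i$ by $2(k-i)$ units turns the fans into families of non-intersecting paths between the heights $0$ and $H$. For $n\ge1$, the first assertion thus follows from the Lindström–Gessel–Viennot theorem. It persists for all $n$, because the minor is an entry of the $(n-1)$-st power of the invertible $k$-th compound matrix of $J_H$.

Let $v$ be the first unit vector. The vectors $v,J_Hv,\dots,J_H^{k-1}v$ arise from the first $k$ unit vectors by a unitriangular transformation. Since $J_H$ is symmetric, the minor equals $\det(v^TJ_H^{\,n-1+i+j}v)_{0\le i,j\le k-1}$, which is the Hankel determinant. $\square$

*Proof of Proposition 10.* Reverse the order of rows and columns on the right-hand sides. By Lemma 11, the two sides of (1.1) are then $F_{((2m+1)^k)}(n+2m-1)$ and $F_{((2k+1)^m)}(2-n-2m)$. They agree by Theorem 7.

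For (6.1), let $J=J_{2k+2m}$ and $s=n+2m-1$. The two determinants are the leading $k\times k$ minor of $J^s$ and the leading $m\times m$ minor of $J^{-s}$. The latter equals the trailing $m\times m$ minor, since $J$ is invariant under reversal of its rows and columns. As $\det J=k+m+1$, the claim is Jacobi's identity for complementary minors. $\square$

*Remark.* The argument for (6.1) is that of Hopkins and Zaimi [6, Theorem 2.3 and the remark following it], applied at odd abscissae, where the transfer matrix is invertible.

## 7. A reciprocity theorem for confined paths in networks

Individual bounds can also be built into the network theorem of [6], as we now show.

As in [6], a *network* is an acyclic, edge-weighted directed graph drawn in a disc, with sources $1,\dots,N$ on one side and sinks $1,\dots,N$, in the same order, on the other. Its path matrix $P$ has as $(i,j)$-entry the generating function for paths from source $i$ to sink $j$. The minor $\det P[I,J]$ is then the generating function for non-intersecting families from $I$ to $J$. Networks are concatenated by identifying sinks with sources.

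Fix a set $B\subseteq\{1,\dots,N-1\}$ and integers $u_b\le v_b$ for $b\in B$. For $I\subseteq\{1,\dots,N\}$, let $\rho_b(I)$ be the number of elements of $I$ exceeding $b$, let $\Sigma I$ be the sum of its elements, and let $\bar I$ be its complement. Put
$$
\mathcal C=\{I:|I|=k,\ u_b\le\rho_b(I)\le v_b\text{ for all }b\in B\},\qquad \bar{\mathcal C}=\{\bar I:I\in\mathcal C\}.
$$
Such conditions express individual upper and lower bounds. For instance, $\rho_b(I)\le i-1$ says that the $i$-th largest element of $I$ is at most $b$.

The set $B$ cuts $\{1,\dots,N\}$ into intervals, with a cut after each $b\in B$. We call a network *monotone* if its path matrix is block upper triangular or block lower triangular with respect to these intervals. Given networks $G_1,\dots,G_r$ and $I,J\in\mathcal C$, let $g_{\mathcal C}(I,J;n)$ be the generating function for non-intersecting families from $I$ to $J$ in $(G_1\cdots G_r)^n$ which occupy a member of $\mathcal C$ at every junction of two consecutive networks.

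**Theorem 12.** *Let $G_1,\dots,G_r$ be monotone networks whose path matrices have determinant $1$, and let $I,J\in\mathcal C$. Then $g_{\mathcal C}(I,J;n)$ satisfies a linear recurrence in $n$, and for $n\ge0$ we have*
$$
g_{\mathcal C}(I,J;-n)=(-1)^{\Sigma I+\Sigma J}\,g_{\bar{\mathcal C}}(\bar J,\bar I;n).
$$

*Remark.* For $B=\emptyset$ every network is monotone and there is no confinement. With $r=1$ this is [6, Theorem 2.3], whose proof we adapt.

*Proof.* Let $P$ be the path matrix of $G_l$, and suppose that it is block upper triangular. Then so is $P^{-1}$. In an $[I,K]$-minor of such a matrix, the $\rho_b(I)$ rows with index exceeding $b$ are supported in $\rho_b(K)$ columns. The minor therefore vanishes unless $\rho_b(I)\le\rho_b(K)$ for all $b\in B$. Consequently, in the Cauchy–Binet formula
$$
\sum_K\det P[I,K]\,\det P^{-1}[K,J]=\delta_{I,J},
$$
only sets $K$ with $\rho_b(I)\le\rho_b(K)\le\rho_b(J)$ contribute. For $I,J\in\mathcal C$, these sets belong to $\mathcal C$. In the lower triangular case the inequalities are reversed, and the conclusion is the same.

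So the inverse of $M_l=(\det P[I,J])_{I,J\in\mathcal C}$ has the entries $\det P^{-1}[I,J]$. By Jacobi's identity, these equal $(-1)^{\Sigma I+\Sigma J}\det P[\bar J,\bar I]$. In other words, $M_l^{-1}=S\bar M_l^{\,T}S$, where $\bar M_l=(\det P[\bar I,\bar J])_{I,J\in\mathcal C}$ and $S$ is diagonal with entries $(-1)^{\Sigma I}$. It follows that
$$
(M_1\cdots M_r)^{-n}=S\big((\bar M_1\cdots\bar M_r)^n\big)^TS .
$$
Since $g_{\mathcal C}(I,J;n)$ is the $(I,J)$-entry of $(M_1\cdots M_r)^n$, and likewise for $\bar{\mathcal C}$, the theorem follows as in Lemma 1. $\square$

## 8. Comments and open questions

(1) The factorisation in Section 4 also evaluates the determinant of the transfer matrix. By triangularity, $\det A^{-1}=\prod_c\omega(c,c,c)$, that is,
$$
\det A=\prod_{c\subseteq\lambda}\ \prod_{i\text{ active for }c}\frac{\theta_i(c)-c_i+1}{\theta_i(c)-c_i}.
$$
For $\mathbf h=(6,3)$ this gives $\frac53\cdot\frac32\cdot2\cdot\frac32\cdot2=15$. In general, $(\det A)^nF_{\mathbf h}(1-n)$ is a positive integer for $n\ge0$. Does it count a natural family of objects?

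(2) The lower bounds in Theorem 3 are even. With odd lower bounds the transfer matrix can be singular, as it is for one path between the heights $1$ and $3$. We do not know what form a reciprocity law should take when the upper and the lower bounds both have arbitrary parities.

(3) We have not treated Motzkin paths. For a single bounded Motzkin path, a model for negative lengths is given in [8]. Is there a counterpart of Theorem 2 for several Motzkin paths with individual bounds?
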